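\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bmu}{\bar\mu}

\title{The factor splitting threshold of sparse Bayesian factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse Bayesian factor models are used to learn how many factors drive $m$ variables and which variables load on each factor. Existing guarantees for the number of factors need the number of non-zero loadings per factor to be small relative to the sample size $T$, a condition that many applications violate. We determine what the posterior learns when each factor loads on a positive fraction of the variables, for a class of spike-and-slab priors that includes the generalized lower triangular process and the Indian buffet process. There is a sharp threshold at $m=c_*T\log T$. Below it, the posterior recovers the number of pervasive factors and all but a vanishing fraction of the sparsity pattern. Above it, the posterior overestimates the number of factors, although the Gaussian factor model is correctly specified: it adds collinear factors in order to imitate the distribution of the loadings. The constant $c_*$ and the limiting number of pervasive factors are given by a penalized Kullback--Leibler projection in which no hyperparameter appears. The constant can be finite even for Gaussian loadings, and for heavy-tailed loadings the posterior number of factors diverges when $m/(T\log T)\to\infty$. Finally, we prove that excluding nearly collinear factor scores from the prior restores consistency for all dimensions up to $\exp(T^{1/2})$.
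\end{abstract}

\section{Introduction}
\label{sec:intro}

A factor model explains the dependence among $m$ observed variables by $H$ unobserved ones. In its Gaussian form, the observations at $t=1,\dots,T$ are independent and satisfy
\begin{equation}
\label{eq:model}
y_{\cdot t}=\Lambda\eta_{t\cdot}+\epsilon_t,\qquad \eta_{t\cdot}\sim N_H(0,I),\qquad \epsilon_t\sim N_m(0,\Sigma),
\end{equation}
where $\Lambda$ is the $m\times H$ loading matrix and $\Sigma=\mathrm{diag}(\sigma_1^2,\dots,\sigma_m^2)$. The scientific conclusions drawn from such a model usually rest on two discrete objects, the number of columns of $\Lambda$ and the position of its zeros.

Spike-and-slab priors on the individual loadings offer joint inference on both. They go back to \citet{west2003} and \citet{carvalho2008}, who were motivated by gene expression data with $m$ far larger than $T$. \citet{knowles2011} made $H$ random through the Indian buffet process \citep{griffiths2011}. \citet{fhl2023,fhl2025} combined sparsity with generalized lower triangular identification. Recently, \citet{canale2026} proposed the generalized lower triangular process prior, in which separate hyperparameters control the number of columns and the sparsity within columns. In their simulations the posterior recovers both well. It has remained open whether these posteriors are consistent for the factor structure in high dimensions.

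The available theory covers a different situation. \citet{pati2014} obtained contraction rates for the covariance matrix, and \citet{rockova2016} an upper bound on the posterior number of factors. Consistency for that number was proved by \citet{gao2015}, \citet{ohn2022} and \citet{ohn2024}. All these results require the number of non-zero loadings per factor to be of smaller order than $T$, and the consistency results use priors that penalize model size strongly. The work closest to ours is by \citet{ma2022}. They showed that, when a factor has more than $T$ non-zero loadings, a diffuse slab inflates the magnitude of the loadings, and they proposed orthonormal factors as a remedy. Their consistency theory treats the idiosyncratic variances and the sparsity pattern as known.

In this paper the number of factors, the pattern and the variances are all unknown, and each true factor loads on a positive fraction of the variables. We find that the posterior undergoes a phase transition when $m$ is of order $T\log T$. If $m/(T\log T)\to c\in(0,\infty)$, the posterior number of pervasive factors concentrates on the minimizers of
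\[
D_k+\frac{k}{2c},
\]
where $D_k$ measures how well a spike-and-slab prior with $k$ columns can imitate the distribution of a row of true loadings. For small $c$, and also for $c=0$, the answer is the true number of factors, and the pattern is recovered. For large $c$ the answer can be strictly larger. We call this phenomenon \emph{factor splitting}, because the additional factors are essentially linear combinations of the true ones. Knowing the mechanism also gives a remedy, which we prove to be consistent in nearly exponential dimension.

Overestimation of a model dimension is familiar from mixtures. There it has been traced to a prior with infinitely many components \citep{miller2014} or to a misspecified likelihood \citep{cai2021}. Factor splitting has neither cause. The likelihood is correct, the true parameter is in the support of the prior, and the prior probability of the true number of factors is only polynomially small. What fails is the prior as a description of the population of loadings. The $m$ rows of $\Lambda$ act as a large sample from that population, and the posterior moves towards a Kullback--Leibler projection, much as in \citet{berk1966}.

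\section{Sparse factor priors}
\label{sec:priors}

\subsection{Notation and definitions}

It is convenient to read \eqref{eq:model} by rows. Let $y_i\in\R^T$ contain the observations on variable $i$, let $\eta$ be the $T\times H$ matrix of factor scores, and let $b_i^\top$ be row $i$ of $B=\Sigma^{-1/2}\Lambda$. Then
\begin{equation}
\label{eq:rows}
y_i=\sigma_i(\eta b_i+e_i),\qquad e_i\sim N_T(0,I),\qquad i=1,\dots,m.
\end{equation}
The indicator matrix $\Delta$ has entries $\delta_{ij}=\mathrm{I}(b_{ij}\ne0)$. Its columns are non-zero and listed in left-ordered form. Given $\Delta$, we use the conjugate specification of \citet{canale2026}: independently,
\[
(b_{ij}\mid\delta_{ij}=1)\sim N(0,\kappa),\qquad \sigma_i^2\sim\mbox{I-Ga}(a_\sigma,b_\sigma),\qquad \eta_{tj}\sim N(0,1).
\]
We write $G$ for the prior law of $\sigma_i$, and $\Pi$ for the joint law of the parameter $\omega=(\Delta,B,\eta,\Sigma)$ and the data $Y=(y_1,\dots,y_m)^\top$.

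For a non-zero $z\in\{0,1\}^m$, let $s(z)$ be its number of ones and $\ell(z)$ its pivot, that is, the position of its first one. A binary matrix is generalized lower triangular if the pivots of its columns are strictly increasing.

A column with a single non-zero entry cannot be told apart from idiosyncratic noise. Following the practice for large factor models \citep{bai2002}, we therefore also count the columns that affect many variables.

\begin{definition}
Let $L=\log\min(m,T)$. A column of $\Delta$ is \emph{pervasive} if it has more than $m/L^{1/2}$ non-zero entries. The number of pervasive columns is denoted by $H^*$.
\end{definition}

Since $H\ge H^*$, any lower bound on $H^*$ is also a lower bound on $H$.

\subsection{Priors for the indicator matrix}

In the generalized lower triangular process prior, each row is a pivot independently with probability $\nu\sim\mbox{Beta}(a_\nu,b_\nu)$. The entries below pivot $j$ are independent Bernoulli variables with probability $\tau_j\sim\mbox{Beta}(\alpha\beta,\beta)$. Our arguments use only three properties of this construction.

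\begin{definition}[Regular prior]
A sequence of priors for $\Delta$, indexed by $m$, is \emph{regular} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item For each fixed $k$, uniformly in non-zero $z_1,\dots,z_k$, the probability that $k$ different columns of $\Delta$ equal $z_1,\dots,z_k$ is at most $e^{o(m)}\prod_j\binom{m-\ell(z_j)+1}{s(z_j)}^{-1}$.
\item For each fixed $k$, uniformly in generalized lower triangular $Z=(z_1,\dots,z_k)$, we have $\Pi(\Delta=Z)\ge e^{-o(m)}\prod_j\binom{m}{s(z_j)}^{-1}$.
\item For every $x>0$ there is $C$ such that, for large $m$, all integers $h\ge Cm/\log m$ and all sets $R$ of at most $h/4$ rows, the probability that $h$ or more columns have at most one non-zero entry outside $R$ is at most $e^{-xm}$.
\end{enumerate}
\end{definition}

The first two conditions say that, at the exponential scale, the columns behave as independent Bernoulli sequences with unknown success probabilities. The third rules out a very large number of almost empty columns.

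\begin{lemma}
\label{lem:regular}
The generalized lower triangular process prior is regular for all fixed hyperparameters. It remains regular if $b_\nu\ge1$ depends on $m$ with $\log b_\nu=o(m)$. The one-parameter Indian buffet process is regular.
\end{lemma}

All proofs are in the Appendix.

\subsection{Data generating process}

The data come from the same model with a fixed number $r\ge1$ of factors,
\begin{equation}
\label{eq:truth}
y_i=\sigma_i^0(F\theta_i+e_i^0),\qquad i=1,\dots,m,
\end{equation}
where the $T\times r$ matrix $F$ and the vectors $e_i^0$ have independent standard normal entries. Independently of these, the pairs $(\theta_i,\sigma_i^0)$ are a random sample from a distribution $P$ on $\R^r\times(0,\infty)$. We denote the marginal law of $\theta_i$ by $P_\theta$ and the true indicator matrix by $\Delta^0$.

To compare $P_\theta$ with the prior, take an $r\times k$ matrix $A=(a_1,\dots,a_k)$ and $\tau\in[0,1]^k$. Let $\mu_{A,\tau}$ be the law of
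\[
Ab=\sum_{j=1}^k b_ja_j,\qquad b_j\sim(1-\tau_j)\,\delta_0+\tau_j\,N(0,\kappa)\quad\mbox{independently},
\]
where $\delta_0$ is the point mass at zero. If the scores are $\eta=FA$, then $\eta b=F(Ab)$. Thus $\mu_{A,\tau}$ is the prior law of the loadings on the true factors in a model whose $k$ factors are linear combinations of them. Write $\mu_0$ for the case $A=I_r$, $\tau=(1/2,\dots,1/2)$.

\begin{assumption}
\label{ass}
(i) $\KL(P\,\|\,\mu_0\otimes G)<\infty$. (ii) For each $j$, the event that $\theta_j$ is the only non-zero coordinate of $\theta$ has positive $P$-probability.
\end{assumption}

Part (i) holds, for example, if the non-zero coordinates of $\theta$ have a bounded joint density and finite variance given their positions, and $\sigma^0$ is independent of $\theta$ with law $G$ or with a bounded density on a compact subset of $(0,\infty)$. The zeros within a row may be dependent. Part (ii) says that each factor has some variables of its own.

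We condition throughout on the event that $\Delta^0$ is generalized lower triangular, so that the truth is in the support of the prior. By (ii), this event has probability bounded away from zero. Convergence in probability refers to the resulting joint law of the true parameter and the data. By Markov's inequality, each conclusion below then also holds along deterministic sequences of true loadings and variances, taken from sets of probability tending to one.

\begin{definition}
The matrix $\Delta$ is \emph{$\varepsilon$-accurate} if its columns can be ordered so that, on all but $\varepsilon m$ rows, the first $r$ columns agree with $\Delta^0$ and the other columns vanish.
\end{definition}

\section{Posterior behaviour of the number of factors}
\label{sec:results}

\subsection{The splitting threshold}

The posterior is governed by the sequence
\[
D_k=\inf\big\{\KL(P_\theta\,\|\,\mu_{A,\tau}):A\in\R^{r\times k},\ \tau\in[0,1]^k\big\},\qquad k=0,1,\dots
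\]
It is non-increasing, infinite for $k<r$ and finite for $k\ge r$. Let $D_\infty$ be its limit, and define
\begin{equation}
\label{eq:cstar}
\mathcal K(c)=\mathop{\rm arg\,min}_{k\ge r}\Big\{D_k+\frac{k}{2c}\Big\},\qquad
c_*=\inf_{k>r}\frac{k-r}{2(D_r-D_k)}\in(0,\infty].
\end{equation}
The set $\mathcal K(c)$ is finite, and is a single point for all but countably many $c$. It equals $\{r\}$ for $c<c_*$ and does not contain $r$ for $c>c_*$.

\begin{theorem}
\label{thm:main}
Let the prior be regular and let Assumption~\ref{ass} hold. Let $m,T\to\infty$ with $m/(T\log T)\to c\in[0,\infty]$. The following limits hold in probability.
\begin{enumerate}[label=(\alph*)]
\item If $c<c_*$, then $\Pi(H^*=r\mbox{ and }\Delta\mbox{ is }\varepsilon\mbox{-accurate}\mid Y)\to1$ for every $\varepsilon>0$.
\item If $0<c<\infty$, then $\Pi\{H^*\in\mathcal K(c)\mid Y\}\to1$.
\item If $c=\infty$, then $\Pi(H>k\mid Y)\to1$ for every $k$ with $D_k>D_\infty$.
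\end{enumerate}
In particular, $\Pi(H>r\mid Y)\to1$ whenever $c>c_*$.
\end{theorem}

The formula balances a gain against a cost. With scores $\eta=FA$, a model with $k>r$ columns produces the same mean matrices as the true model. It assigns the rows a different prior law, however, and this improves the log marginal likelihood by $m(D_r-D_k)$ to leading order. The cost is that each extra column of $\eta$ must lie close to the column space of $F$. A draw from the prior is at distance about $T^{1/2}$ from that space, and reaching distance $T^{o(1)}$ has log probability $-(T\log T)/2$ to leading order. Most of the proof consists in showing that no other configuration, with any number of columns of any size, does better. In case (b) the proof also shows that the scores of every pervasive column are within $T^{o(1)}$ of the column space of $F$.

Part (a) covers every regime with $m=o(T\log T)$, including those in which $m$ grows arbitrarily slowly. It needs no tuning of the prior to $m$, $T$ or the true sparsity. The simulations of \citet{canale2026} have $m/(T\log T)\le0.22$, and their good results are in line with it. By contrast, the gene expression data analysed by \citet{ma2022} have $m=8932$ and $T=40$, so that the ratio is about $60$.

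No hyperparameter enters \eqref{eq:cstar}, since even $\kappa$ is absorbed by $A$. By Lemma~\ref{lem:regular}, splitting persists when $b_\nu$ grows at any subexponential rate in $m$. Separating rank from sparsity in the prior therefore does not separate them in the posterior. Nor does the 3579 counting rule \citep{fhl2023} remove the extra factors. That rule asks any $q$ columns to involve at least $2q+1$ rows, which a bounded number of pervasive columns eventually do.

\subsection{When splitting occurs}

If $P_\theta=\mu_{A,\tau}$ for some $A$ with $r$ columns, then $D_r=0$ and $c_*=\infty$. In general, $c_*$ is finite exactly when $D_r>D_\infty$. The next lemma shows that ordinary departures from the prior are enough. Let $p_j=P(\theta_j\ne0)$, let $g_j$ be the density of $\theta_j$ given $\theta_j\neq0$, and let $v_j=\int x^2g_j(x)\,dx$. Denote the $N(0,v)$ density by $\phi_v$.

\begin{lemma}
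\label{lem:split}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[label=(\roman*)]
\item Suppose that for some $j$, given that $\theta_j$ is the only non-zero coordinate, $\exp(t\theta_j^2)$ has infinite expectation for every $t>0$. Then $D_{k+1}<D_k$ for every $k\ge r$.
\item Suppose that for some $j$ we have $p_j<1$, $g_j$ is continuous at zero, and $g_j(0)>\phi_{v_j}(0)$. Then $D_{r+1}<D_r$.
\item Let $r=2$ and $p_{12}=P(\theta_1\ne0,\theta_2\ne0)$. Suppose that, given their positions, the non-zero coordinates are independent with laws $N(0,v_j)$. If $p_{12}(p_1+p_2-p_1p_2)>p_1p_2$, then $D_3<D_2$.
\end{enumerate}
\end{lemma}

Part (i) covers Laplace loadings and Student loadings with finite variance. For these, $\min\mathcal K(c)\to\infty$ as $c\to\infty$, so there are infinitely many transitions. When $c=\infty$, the posterior of $H$ escapes to infinity, even if there is a single true factor. Part (ii) shows that heavy tails are not needed, since an excess of small loadings suffices. Part (iii) shows that splitting can occur when the slab has exactly the right shape. If two factors each load on half of the variables, and more than a third of the variables load on both, then a third factor appears above the threshold.

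For an example in which the whole picture is explicit, take $r=1$ and $P_\theta=\mu_{(a_1,a_2),(\tau_1,\tau_2)}$ with $a_1a_2\ne0$ and $0<\tau_1,\tau_2<1$. The non-zero loadings are then a scale mixture of normals, $D_1=p_1\KL(g_1\,\|\,\phi_{v_1})>0$, and $D_k=0$ for $k\ge2$. Hence $c_*=1/(2D_1)$. The posterior has one pervasive factor for $c<c_*$ and two for $c_*<c<\infty$.

\subsection{A non-collinear prior}

Splitting needs nearly collinear scores, whereas the true scores satisfy $F^\top F/T\to I_r$. This suggests removing collinear scores from the prior.

\begin{definition}[Non-collinear prior]
For $0<\gamma<1$, the \emph{non-collinear} version of a prior is obtained by conditioning it on the event that all eigenvalues of $\eta^\top\eta/T$ are at least $\gamma$.
\end{definition}

\begin{theorem}
\label{thm:repair}
Let Assumption~\ref{ass} hold, and let $m,T\to\infty$ with $\log m\le T^{1/2}$. Under the non-collinear version of any regular prior, for every $\gamma\in(0,1)$ and $\varepsilon>0$,
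\[
\Pi(H^*=r\mbox{ and }\Delta\mbox{ is }\varepsilon\mbox{-accurate}\mid Y)\to1\quad\mbox{in probability}.
\]
\end{theorem}

The result holds for every $P$ in Assumption~\ref{ass}, however poorly the slab describes the loadings. Thus the failure in Theorem~\ref{thm:main} is not due to a lack of information in the data. The restriction is a relaxation of the orthonormality proposed by \citet{ma2022}, and plays a role similar to that of repulsive priors in mixtures \citep{petralia2012}. It adds no explicit penalty on $H$ or on the number of loadings. A sampler whose moves are reversible for the original posterior is adapted by rejecting the moves that violate the eigenvalue bound.

\section{Discussion}
\label{sec:discussion}

We have characterized the posterior number of pervasive factors under standard spike-and-slab priors. The posterior finds the true structure up to a threshold of order $T\log T$. Beyond it, the reported number of factors reflects the shape of the loading distribution as well as the rank of the signal. In practice, strongly collinear posterior scores should be read as a warning that some factors may be copies of others.

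Our results have limits. The positive statements show that the non-pervasive columns together affect $o(m)$ variables. They do not show that such columns are absent, and they do not give recovery of the individual pivots. We have kept $r$ fixed and the slab Gaussian. The assumption that loadings and variances have densities excludes exact ties, and we do not know the threshold when many rows have identical loadings. Finally, the theorems are asymptotic and concern the exact posterior. A sampler started at the true structure may take a long time to find the split configurations.

It would be useful to obtain analogous formulas for continuous shrinkage priors, and to find the rate at which $H$ diverges in Lemma~\ref{lem:split}(i).

\appendix
\section{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection{Preliminary details}

We write $\pr$ for the law of \eqref{eq:truth} without conditioning, and $\mathcal G$ for the event that $\Delta^0$ is generalized lower triangular. As $\pr(\mathcal G)$ is bounded below, events of $\pr$-probability tending to one keep this property given $\mathcal G$. A statement holds \emph{a posteriori} if its posterior probability tends to one in probability, given $\mathcal G$. Constants $C$ do not depend on $m$ or $T$ and may change from line to line. Inequalities are asserted for large $m$ and $T$. We use $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $M_F$ for the projection onto the orthogonal complement of the columns of $F$.

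Put $\bmu_{A,\tau}=\mu_{A,\tau}\otimes G$. By the chain rule,
\[
\KL(P\,\|\,\bmu_{A,\tau})=\KL(P_\theta\,\|\,\mu_{A,\tau})+D_\sigma,\qquad D_\sigma=\KL(P\,\|\,P_\theta\otimes G)<\infty .
\]
We use the Donsker--Varadhan formula \citep[Section~6.2]{dembo1998}: on a compact metric space, $\KL(P\,\|\,\bmu)=\sup_\varphi\{P\varphi-\log\bmu e^\varphi\}$, with the supremum over continuous $\varphi$. In particular, $\KL$ is lower semicontinuous in $\bmu$. The inequality $P\varphi\le\KL(P\,\|\,\bmu)+\log\bmu e^\varphi$ holds for all measurable $\varphi\ge0$. It shows that $|\theta|^2$ and $\log_+\sigma^0$ are $P$-integrable.

If $W$ is a $T\times k$ standard Gaussian matrix with $k$ fixed, then
\begin{equation}
\label{eq:det}
\E\det(W^\top W/T)^{-x}\le C^T,\qquad 0\le x\le (T-k)/2 .
\end{equation}
Indeed, $\det W^\top W$ is a product of independent $\chi^2_{T-a}$ variables, $a=0,\dots,k-1$. At $x=(T-k)/2$ the expectation is therefore $\prod_a(T/2)^x\,\Gamma\{(k-a)/2\}/\Gamma\{(T-a)/2\}$, and Stirling's formula applies. Smaller $x$ follow from Jensen's inequality.

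Let $f_0(Y)$ be the density of the data under $\pr$, let $f(Y\mid\omega)$ be the likelihood in \eqref{eq:rows}, and let $f_\Pi(Y)$ be the marginal likelihood. The next lemma is a form of the classical prior mass argument \citep{schwartz1965,barron1999}. Taking the marginal density $f_0$ as the reference removes the terms of order $m\log T$ that would otherwise hide the effect we study.

\begin{lemma}
\label{lem:change}
(i) For every event $\mathcal B$ concerning $(\omega,Y)$,
$\pr\{f_\Pi(Y)\Pi(\mathcal B\mid Y)>e^t\,\Pi(\mathcal B)f_0(Y)\}\le e^{-t}$.

(ii) Let a random parameter value $\tilde\omega$ and an auxiliary variable $\xi$ be defined jointly with the true data. Suppose that on a set $\mathcal W$ the law of $\tilde\omega$ has density $U_1$ with respect to the prior, and that the density of $Y$ given $(\tilde\omega,\xi)$ is $U_2f(Y\mid\tilde\omega)$. Then
$\pr\{\tilde\omega\in\mathcal W,\ U_1U_2f_\Pi(Y)<e^{-t}f_0(Y)\}\le e^{-t}$.

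Both parts remain true if the prior is replaced by its unnormalized restriction to a set of parameter values.
\end{lemma}

\begin{proof}
Part (i) is Markov's inequality, since $\int f_\Pi(Y)\Pi(\mathcal B\mid Y)\,dY=\Pi(\mathcal B)$. The probability in (ii) is the integral of $U_1U_2$ over the stated event with respect to $f(Y\mid\omega)\,dY\,\pr(d\xi\mid\omega)\,\Pi(d\omega)$. It is at most $e^{-t}\iint\{f_0(Y)/f_\Pi(Y)\}f(Y\mid\omega)\,\Pi(d\omega)\,dY=e^{-t}$.
\end{proof}

Part (i) gives the following rule, for constants $x<x'$:
\begin{equation}
\label{eq:rule}
\pr\{f_\Pi(Y)\ge e^{-xm}f_0(Y)\mid\mathcal G\}\to1\ \mbox{ and }\ \Pi(\mathcal B)\le e^{-x'm}\quad\Longrightarrow\quad\mathcal B\mbox{ fails a posteriori.}
\end{equation}
Apply part (ii) with $\tilde\omega$ equal to the true parameter and $\{\tilde\omega\in\mathcal W\}=\mathcal G$. Then $U_2=1$, and by (P2),
\[
U_1=\frac{2^{-mr}}{\Pi(\Delta=\Delta^0)}\prod_{i=1}^m\frac{dP}{d(\mu_0\otimes G)}(\theta_i,\sigma_i^0)\le e^{o(m)}\prod_{i=1}^m\frac{dP}{d(\mu_0\otimes G)}(\theta_i,\sigma_i^0).
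\]
By the law of large numbers, the first condition in \eqref{eq:rule} holds with $x=C_0=\KL(P\,\|\,\mu_0\otimes G)+1$. We call $\mathcal B$ \emph{negligible} if $\Pi(\mathcal B)\le e^{-(C_0+1)m}$. Negligible events fail a posteriori.

For the non-collinear prior we work with the unnormalized restriction of $\Pi$, which has the same posterior. The true parameter satisfies the restriction with probability tending to one, so the same $C_0$ applies. All upper bounds on $\Pi$ remain valid for its restriction. Consequently, Lemmas~\ref{lem:signal}--\ref{lem:pattern} below hold for both priors.

Let $E$ and $E^0$ have rows $e_i^\top$ and $e_i^{0\top}$. Outside negligible events,
\begin{equation}
\label{eq:modelgood}
\|E\|\le C(m+T)^{1/2},\qquad \sum_i(|e_i|/T^{1/2}-1)^2\le Cm/T,\qquad \sum_i\log_+(1/\sigma_i)\le Cm .
\end{equation}
The first two bounds follow from Gaussian concentration. The functions $\|E\|$ and $\{\sum_i(|e_i|-T^{1/2})^2\}^{1/2}$ are 1-Lipschitz, with means at most $m^{1/2}+T^{1/2}$ and $(2m)^{1/2}$. The third is Chernoff's bound, because $1/\sigma_i$ has finite prior mean. On the side of the truth, with probability tending to one, the eigenvalues of $F^\top F/T$ lie in $[1/2,2]$ and
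\begin{equation}
\label{eq:truegood}
\begin{gathered}
\|E^0\|\le C(m+T)^{1/2},\qquad \sum_i(|e_i^0|/T^{1/2}-1)^2\le m/T^{1/2},\\
\sum_i\{\log_+\sigma_i^0+\log_+(|y_i|/T^{1/2})\}\le Cm .
\end{gathered}
\end{equation}
For the last bound, use $\log_+(|y_i|/T^{1/2})\le\log_+\sigma_i^0+2|\theta_i|+|e_i^0|/T^{1/2}$.

\subsection{Lemmas and proofs}

Let $\mathbb X$ be the one-point compactification of $\R^r\times(0,\infty)$. The probability measures on $\mathbb X$ form a compact set under weak convergence. A square matrix is monomial if it has exactly one non-zero entry in each row and column.

\begin{lemma}
\label{lem:compact}
We have $D_k=\infty$ for $k<r$. For $k\ge r$, $D_k$ is finite and attained. If $A_n\in\R^{r\times k}$ and $\bmu_{A_n,\tau_n}\to\bmu$ on $\mathbb X$, then $\KL(P\,\|\,\bmu)\ge D_k+D_\sigma$. If moreover $k=r$ and $\KL(P\,\|\,\bmu)<\infty$, then a subsequence of $(A_n,\tau_n)$ converges to some $(A,\tau)$, with $A$ monomial and $\bmu=\bmu_{A,\tau}$.
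\end{lemma}

\begin{proof}
Suppose $\KL(P_\theta\,\|\,\mu_{A,\tau})<\infty$. By Assumption~\ref{ass}(ii), $\mu_{A,\tau}$ charges each coordinate axis away from the origin. It is a mixture of Gaussian laws, each non-degenerate on the span of some columns of $A$. Hence every axis contains a non-zero column of $A$. This forces $k\ge r$, with $A$ monomial if $k=r$. Finiteness for $k\ge r$ follows from Assumption~\ref{ass}(i).

Pass to a subsequence along which $\tau_n\to\tau$ and each column of $A_n$ either converges or diverges in norm. Let $A$ be the limit, with the divergent columns replaced by zero. When a divergent column is active, all mass leaves every compact set. The restriction of $\bmu$ to $\R^r\times(0,\infty)$ is therefore $\bmu_{A,\tau}$ multiplied by $\prod_{j\,\mathrm{divergent}}(1-\tau_j)\le1$. So $\KL(P\,\|\,\bmu)\ge\KL(P\,\|\,\bmu_{A,\tau})\ge D_k+D_\sigma$. If $k=r$ and the divergence is finite, $A$ is monomial and no column diverges. Applying the same argument to a minimizing sequence, together with lower semicontinuity, shows that $D_k$ is attained.
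\end{proof}

The next lemma constructs the split configurations.

\begin{lemma}
\label{lem:lower}
For each fixed $k\ge r$,
\[
\log\frac{f_\Pi(Y)}{f_0(Y)}\ge-m(D_k+D_\sigma)-\frac{k-r}{2}\,T\log T-o_p(m+T\log T).
\]
\end{lemma}

\begin{proof}
Let $(A,\tau)$ attain $D_k$, and let $\psi=dP/d\bmu_{A,\tau}$. The matrix $A$ has rank $r$. Starting from the truth, we construct $\tilde\omega$ with $k$ columns and with $\sigma_i=\sigma_i^0$.

For $i>k$, draw $b_i$ from the spike-and-slab law with probabilities $\tau$, conditioned on $Ab_i=\theta_i$. The pairs $(b_i,\sigma_i)$ are then independent, with density $\psi(Ab_i,\sigma_i)$ relative to the product of that law and $G$. Their relative entropy is $D_k+D_\sigma<\infty$, so $\E|b_i|^2<\infty$. For $i\le k$, draw $b_{ii}\sim N(0,\kappa)$ and set the other entries of $b_i$ to zero. The resulting pattern $Z=(z_1,\dots,z_k)$ is generalized lower triangular. Finally, set $\eta=FA+\rho W$, where $W$ is an independent standard Gaussian matrix and $\rho^2=1/(T\log T)$.

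We apply Lemma~\ref{lem:change}(ii) with $\xi=(F,\theta_1,\dots,\theta_m)$. Writing $P_\sigma$ for the law of $\sigma_i^0$,
\[
U_1=\prod_{i\le k}\frac{dP_\sigma}{dG}(\sigma_i^0)\times\prod_{i>k}\psi(\theta_i,\sigma_i^0)\times\frac{\prod_{i>k}\prod_j\tau_j^{\delta_{ij}}(1-\tau_j)^{1-\delta_{ij}}}{\Pi(\Delta=Z)}\times\prod_{t=1}^T\frac{N_k(\eta_{t\cdot};0,A^\top A+\rho^2I)}{N_k(\eta_{t\cdot};0,I)} .
\]
The logarithm of the first two factors is $m(D_k+D_\sigma)+o_p(m)$. The numerator of the third is at most $\prod_j\binom{m-k}{s(z_j)-1}^{-1}\le m^{k^2}\prod_j\binom{m}{s(z_j)}^{-1}$, so this factor is at most $e^{o(m)}$ by (P2). The logarithm of the fourth is at most
\[
-\frac T2\log\det(A^\top A+\rho^2I)+\frac12\sum_t|\eta_{t\cdot}|^2=\frac{k-r}{2}\,T\log T+o_p(T\log T).
\]
Next, put $w_i=F\theta_i-\eta b_i$. Then $\log U_2=\sum_i(|w_i|^2/2+w_i^\top e_i^0)$, and the $w_i$ are independent of $E^0$. For $i>k$ we have $w_i=-\rho Wb_i$, while $\E|w_i|^2=O(T)$ for $i\le k$. Hence $\E\sum_i|w_i|^2=O(m/\log T+T)$, and $\log U_2=o_p(m+T\log T)$.
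\end{proof}

We turn to upper bounds. Call $\Delta$ \emph{$K$-reducible} if there are a set $J$ of at most $K$ columns and a set $R$ of at most $m/L^{2/3}$ rows such that $\delta_{ij}=0$ whenever $i\notin R$ and $j\notin J$. For each such $\Delta$ we fix one pair $(R,J)$. All pervasive columns belong to $J$.

The next lemma shows that the posterior lives on reducible matrices. Its starting point is the classical fact that the off-diagonal minors of order $r+1$ vanish in an $r$-factor model \citep[see][]{drton2007}. We also use the inequality of \citet{finner1992}. It states that if non-negative variables $X_Q$ are functions of independent random elements, and each element enters at most $q$ of them, then $\E\prod_QX_Q\le\prod_Q(\E X_Q^q)^{1/q}$.

\begin{lemma}
\label{lem:reduce}
Let $\log m\le T^{1/2}$. There is a constant $C$ such that, a posteriori, $\Delta$ is $K$-reducible with $K=r+\lfloor Cm/(T\log T)\rfloor$. Under the non-collinear prior, $\Delta$ is $r$-reducible a posteriori.
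\end{lemma}

\begin{proof}
\emph{Step 1: the observed minors are small.} Let $u_i=y_i/|y_i|$, and write
\[
u_i^\top u_l=u_i^\top(I-M_F)u_l+u_i^\top M_Fu_l .
\]
The first term defines a matrix of rank at most $r$ with entries bounded by one. For $i\ne l$, the second is bounded in absolute value by the cosine between $M_Fe_i^0$ and $M_Fe_l^0$. That cosine exceeds $x$ in absolute value with probability at most $2e^{-(T-r)x^2/2}$. Take $x=3T^{-1/4}$ and use a union bound over pairs. With probability tending to one,
\begin{equation}
\label{eq:minors}
\big|\det(u_{i_a}^\top u_{l_{a'}})_{a,a'=0}^r\big|\le CT^{-1/4}\le T^{-1/5}\quad\mbox{for all distinct }i_0,l_0,\dots,i_r,l_r .
\end{equation}

\emph{Step 2: blocks.} A block $Q$ consists of distinct columns $j_0,\dots,j_r$ and distinct rows $i_0,l_0,\dots,i_r,l_r$ such that $\delta_{i_aj_a}=\delta_{l_aj_a}=1$ for all $a$. Let $q=\lfloor T/4\rfloor$. A packing is a family of blocks with disjoint rows in which each column is used at most $q$ times. For each $\Delta$ fix a largest packing, and let $n$ be its size.

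Put $\tilde y_i=y_i/\sigma_i=\eta b_i+e_i$ and $X_Q=\det(\tilde y_{i_a}^\top\tilde y_{l_{a'}}/T)_{a,a'}$. Under $\Pi$, given $(\Delta,\eta)$, the $X_Q$ in the packing are independent. Each is affine in every one of the $2r+2$ Gaussian variables $b_{i_aj_a}$, $b_{l_aj_a}$. The coefficient of their product is $\gamma_Q=\det(\eta_Q^\top\eta_Q/T)$, where $\eta_Q$ contains columns $j_0,\dots,j_r$ of $\eta$. For $b\sim N(0,\kappa)$ we have $\E|x_1b+x_0|^{-1/2}\le C|x_1|^{-1/2}$. Integrating out these variables one at a time gives
\[
\E(|X_Q|^{-1/2}\mid\Delta,\eta)\le C\gamma_Q^{-1/2}.
\]
By Finner's inequality and \eqref{eq:det} with $x=q/2$,
\begin{equation}
\label{eq:blocks}
\E\Big(\prod_Q|X_Q|^{-1/2}\Bigm|\Delta\Big)\le C^n\prod_Q\big\{\E(\gamma_Q^{-q/2}\mid\Delta)\big\}^{1/q}\le C^n .
\end{equation}
By \eqref{eq:modelgood} and \eqref{eq:truegood}, a posteriori $\sum_i\log_+(|\tilde y_i|/T^{1/2})\le C_1m$ for a constant $C_1$. Together with \eqref{eq:minors}, this gives $\prod_Q|X_Q|\le T^{-n/5}e^{C_1m}$. By \eqref{eq:blocks}, the last event has $\Pi$-probability at most $(CT^{-1/10})^ne^{C_1m/2}$ given $\Delta$. Its intersection with $\{n\ge C_2m/\log T\}$ is therefore negligible for large $C_2$. So $n<C_2m/\log T$ a posteriori.

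\emph{Step 3: the structure of $\Delta$.} Set aside the rows of the packing and the columns that it uses $q$ times. There are at most $(r+1)n/q$ such columns. Among the remaining columns, repeatedly select one that has two non-zero entries in unused rows, and mark those two rows as used. This stops after at most $r$ selections, since otherwise the packing could be enlarged.

Let $J$ contain the columns set aside or selected, and let $R'$ contain all rows set aside or used. Then
\[
|J|\le r+Cm/(T\log T),\qquad |R'|\le(2r+2)n+2r\le Cm/L,
\]
and every column outside $J$ has at most one non-zero entry outside $R'$. Apply (P3) with $h$ a large multiple of $m/L$, and take a union bound over the at most $2^m$ sets $R'$. Outside a negligible event, there are at most $Cm/L$ columns outside $J$. Adding their non-zero rows to $R'$ gives a set $R$ with $|R|\le Cm/L\le m/L^{2/3}$.

Under the non-collinear prior, define packings with no limit on the use of a column. Every $\gamma_Q$ is at least $\gamma^{r+1}$, so \eqref{eq:blocks} holds for the restricted measure without Finner's inequality. No columns are set aside in Step 3, and $|J|\le r$.
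\end{proof}

Let $\eta_*$ and $b_i^*$ be the restrictions of $\eta$ and $b_i$ to the pervasive columns, and define
\[
\hat A=(F^\top F)^{-1}F^\top\eta_* .
\]

\begin{lemma}
\label{lem:signal}
Fix $K$. A posteriori, the following hold whenever $\Delta$ is $K$-reducible.
\begin{enumerate}[label=(\roman*)]
\item We have $\|\hat A\|\le m$ and $\max_i|b_i^*|\le m$. For a deterministic sequence $\varepsilon_m\to0$, all but $\varepsilon_mm$ rows vanish in the non-pervasive columns and satisfy
\[
|\sigma_i^0/\sigma_i-1|\le\varepsilon_m,\qquad |\hat Ab_i^*-\theta_i|\le\varepsilon_m(1+|\theta_i|).
\]
\item If $m/(T\log T)\to c\in(0,\infty)$, then $\|M_F\eta_*\|\le T^{o(1)}$. If in addition $H^*=k\ge r$, then $\det(\eta_*^\top\eta_*/T)\le T^{-(k-r)+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\Delta$, the matrix $\eta_*$ is standard Gaussian with at most $K$ columns. So, outside negligible events, $\|\eta_*\|\le C(m+T)^{1/2}$ and $\max_i|b_i^*|\le m$. The bound on $\|\hat A\|$ follows.

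Put $d_i=\sigma_i^0/\sigma_i$, $d=\exp(L^{2/3})$ and $S=\{i\notin R:d_i\le d\}$. By \eqref{eq:modelgood} and \eqref{eq:truegood}, $\sum_i\log_+d_i\le Cm$, so $S$ omits at most $Cm/L^{2/3}$ rows. Equating \eqref{eq:rows} and \eqref{eq:truth} gives, for $i\in S$,
\[
x_i:=\eta_Jb_{iJ}-d_iF\theta_i=d_ie_i^0-e_i .
\]
Let $X$ have rows $x_i^\top$, $i\in S$. The first expression shows that $X$ has rank at most $K+r$, and the second that $\|X\|\le Cd(m+T)^{1/2}$. Hence
\[
\sum_{i\in S}|x_i|^2\le Cd^2(m+T)=o(mT).
\]
So all but $o(m)$ rows have $|x_i|=o(T^{1/2})$, and also have $|e_i|$ and $|e_i^0|$ equal to $T^{1/2}\{1+o(1)\}$. For these rows, $d_i|e_i^0|=|e_i+x_i|$ gives $d_i=1+o(1)$. Discard also the at most $Km/L^{1/2}$ rows involved in non-pervasive columns of $J$. For the rest, $\hat Ab_i^*-d_i\theta_i=(F^\top F)^{-1}F^\top x_i=o(1)$. This proves (i).

For (ii), note that $L=\log T$ eventually. Fix $\Delta$, a pervasive column $j$, and any set $S'$ of rows that omits at most $m/(2L^{1/2})$ of them. Let $w$ be the component of column $j$ of $B_{S'J}$ orthogonal to the other columns of that matrix. Column $j$ has at least $m/(2L^{1/2})$ independent Gaussian entries in $S'$, and there are fewer than $K$ other columns. Under the prior, $|w|^2/\kappa$ is therefore stochastically larger than $\chi^2_n$ with $n=\lceil m/(3L^{1/2})\rceil$. The bound $\pr(\chi_n^2\le xn)\le(ex)^{n/2}$ gives
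\[
\Pi(|w|<m^{1/2}/d\mid\Delta)\le d^{-n/2}\le\exp(-mL^{1/6}/6).
\]
This is negligible even after a union bound over $j$ and $S'$, so we may take $S'=S$. Now $XM_F=B_{SJ}\eta_J^\top M_F$. Multiplying on the left by $w^\top$ yields $|w|^2|M_F\eta_j|\le|w|\,\|X\|$, where $\eta_j$ is column $j$ of $\eta$. Hence $|M_F\eta_j|\le Cd^2=T^{o(1)}$.

It follows that all but $r$ singular values of $\eta_*$ are at most $T^{o(1)}$. The other $r$ are at most $C(T\log T)^{1/2}$, which gives the bound on the determinant.
\end{proof}

The next lemma is a Sanov-type bound, uniform in the matrix $A$ and in the position of the pivots.

\begin{lemma}
\label{lem:sanov}
Fix $k\le K$ and $\mathcal C\subset\R^{r\times k}$. Let $\mathcal N$ be the weak closure on $\mathbb X$ of $\{\bmu_{A,\tau}:A\in\mathcal C,\ \tau\in[0,1]^k\}$, and let $x<\inf_{\bmu\in\mathcal N}\KL(P\,\|\,\bmu)$. There is an event $\mathcal E\subset\{H^*=k\}$, determined by $(\Delta,B,\Sigma)$, with the following properties. First, $\Pi(\mathcal E)\le e^{-xm}$. Second, a posteriori, $\mathcal E$ holds whenever $\Delta$ is $K$-reducible, $H^*=k$ and $\hat A\in\mathcal C$.
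\end{lemma}

\begin{proof}
Choose $x'$ strictly between $x$ and the infimum, and $\varepsilon>0$ with $2(k+1)\varepsilon<x'-x$. By the Donsker--Varadhan formula and compactness of $\mathcal N$, there is a finite set $\Phi$ of continuous functions on $\mathbb X$ such that every $\bmu\in\mathcal N$ has $P\varphi-\log\bmu e^\varphi>x'$ for some $\varphi\in\Phi$.

Let $\mathcal E$ be the event that $H^*=k$, that $\max_i|b_i^*|\le m$, and that some $A\in\mathcal C$ with $\|A\|\le m$ satisfies
\begin{equation}
\label{eq:fit}
\sum_{i\in\mathcal I}\varphi(Ab_i^*,\sigma_i)\ge|\mathcal I|\,P\varphi-\varepsilon m\qquad\mbox{for all }\varphi\in\Phi\mbox{ and all intervals }\mathcal I\subset\{1,\dots,m\}.
\end{equation}
By the strong law of large numbers, $\max_{\mathcal I}|\sum_{i\in\mathcal I}\{\varphi(\theta_i,\sigma_i^0)-P\varphi\}|=o_p(m)$. Also, all but an arbitrarily small fraction of the $(\theta_i,\sigma_i^0)$ lie in a fixed compact subset of $\R^r\times(0,\infty)$. Lemma~\ref{lem:signal}(i) and the uniform continuity of $\varphi$ then give \eqref{eq:fit} with $A=\hat A$. This proves the second property.

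For the first, take an $m^{-2}$-net of $\{A\in\mathcal C:\|A\|\le m\}$, contained in that set and of cardinality $m^{O(1)}$. On $\mathcal E$, some point of the net satisfies \eqref{eq:fit} with $2\varepsilon$ in place of $\varepsilon$. Next, use (P1) and the inequality $\binom ns^{-1}\le(n+1)(s/n)^s(1-s/n)^{n-s}$. They show that, on $\{H^*=k\}$, the law of the pervasive columns of $\Delta$ is bounded by $e^{o(m)}$ times a sum of at most $m^{2k}$ product laws. In each of these laws, column $j$ vanishes above some row $\ell_j$ and has independent Bernoulli$(\tau_j)$ entries from that row on.

Fix one such law and one point $A$ of the net. The pairs $(Ab_i^*,\sigma_i)$ are then independent. The rows split into at most $k+1$ intervals, on each of which these pairs have a common law $\bmu_{\mathcal I}\in\mathcal N$. Choose the corresponding $\varphi_{\mathcal I}\in\Phi$. By Chernoff's bound, \eqref{eq:fit} with $2\varepsilon$ has probability at most
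\[
\exp\Big\{-\sum_{\mathcal I}|\mathcal I|\,(P\varphi_{\mathcal I}-\log\bmu_{\mathcal I}e^{\varphi_{\mathcal I}})+2(k+1)\varepsilon m\Big\}\le\exp\{-x'm+2(k+1)\varepsilon m\}.
\]
Summing over the laws and the net gives $\Pi(\mathcal E)\le e^{-xm}$.
\end{proof}

\begin{lemma}
\label{lem:pattern}
Fix $K\ge r$. Suppose that, a posteriori, $\Delta$ is $K$-reducible and $H^*\le r$. Then for every $\varepsilon>0$, a posteriori, $H^*=r$ and $\Delta$ is $\varepsilon$-accurate.
\end{lemma}

\begin{proof}
For $k<r$, Lemma~\ref{lem:compact} allows us to apply Lemma~\ref{lem:sanov} with $\mathcal C=\R^{r\times k}$ and $x=C_0+1$. The event $\mathcal E$ is negligible, so $H^*=r$ a posteriori.

Let $\mathcal A$ be the set of $A\in\R^{r\times r}$ such that $\KL(P\,\|\,\bmu_{A,\tau})\le C_0+2$ for some $\tau$. It contains $I_r$. By Lemma~\ref{lem:compact} and lower semicontinuity, it is a compact set of monomial matrices. For $\zeta>0$, let $\mathcal C$ be the closed set of matrices at distance at least $\zeta$ from $\mathcal A$. By Lemma~\ref{lem:compact}, every $\bmu$ in the corresponding $\mathcal N$ has $\KL(P\,\|\,\bmu)>C_0+2$. Lemma~\ref{lem:sanov} with $x=C_0+1$ then shows that, a posteriori, $\|\hat A-A\|<\zeta$ for some $A\in\mathcal A$.

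Reorder the pervasive columns so that $A$ is diagonal. Its diagonal entries are bounded away from zero and infinity, uniformly over $\mathcal A$. For small $\zeta$, Lemma~\ref{lem:signal}(i) gives
\[
|b_i^*-A^{-1}\theta_i|\le C\zeta(1+|\theta_i|)
\]
on all but $o(m)$ rows, with $C$ independent of $\zeta$. On the same rows the non-pervasive columns vanish. If such a row has $\delta_{ij}\ne\delta_{ij}^0$ for some $j\le r$, then one of the following holds:
\[
1+|\theta_i|>\zeta^{-1/2},\qquad 0<|\theta_{ij}|\le C\zeta^{1/2},\qquad 0<|b_{ij}^*|\le C\zeta^{1/2}.
\]
For small $\zeta$, the first two cases cover at most $\varepsilon m/3$ rows with probability tending to one, by the law of large numbers. The event that $H^*=r$ and the third case covers more than $\varepsilon m/3$ rows has prior probability at most $2^{rm}(C\zeta^{1/2})^{\varepsilon m/3}$. This is negligible for small $\zeta$.
\end{proof}

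\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (b). Here $(T\log T)/2=m/(2c)+o(m)$. Put $V_k=D_k+D_\sigma+(k-r)/(2c)$ and $V=\min_{k\ge r}V_k$. By Lemma~\ref{lem:lower}, the first condition in \eqref{eq:rule} holds for every $x>V$. By Lemma~\ref{lem:reduce}, there is a fixed $K$ such that $\Delta$ is $K$-reducible a posteriori, and in particular $H^*\le K$. The values $k<r$ are excluded as in the proof of Lemma~\ref{lem:pattern}.

Now let $r\le k\le K$ with $k\notin\mathcal K(c)$, so that $V_k>V$, and fix a small $\varepsilon>0$. Take $\mathcal E$ from Lemma~\ref{lem:sanov} with $\mathcal C=\R^{r\times k}$ and $x=D_k+D_\sigma-\varepsilon$, as Lemma~\ref{lem:compact} permits. By Lemma~\ref{lem:signal}(ii), a posteriori, $H^*=k$ implies
\[
\mathcal B=\mathcal E\cap\{\det(\eta_*^\top\eta_*/T)\le T^{-(k-r)+\varepsilon}\}.
\]
Given $\Delta$, the matrix $\eta_*$ is standard Gaussian and independent of $(B,\Sigma)$ under $\Pi$. Markov's inequality and \eqref{eq:det} with exponent $(T-k)/2$ give
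\[
\Pi(\mathcal B)\le e^{-m(D_k+D_\sigma-\varepsilon)}\,C^T\,T^{-(k-r-\varepsilon)(T-k)/2}=\exp\big[-m\{V_k-\varepsilon-\varepsilon/(2c)+o(1)\}\big].
\]
For small $\varepsilon$, rule \eqref{eq:rule} shows that $\mathcal B$ fails a posteriori. Only finitely many $k$ are involved, so (b) follows.

For (a), if $c=0$ then Lemma~\ref{lem:reduce} shows that $\Delta$ is $r$-reducible a posteriori, so $H^*\le r$. If $0<c<c_*$, then $\mathcal K(c)=\{r\}$, and (b) gives $H^*=r$ with $\Delta$ being $K$-reducible. In both cases Lemma~\ref{lem:pattern} applies.

For (c), choose $k'>k$ with $D_{k'}<D_k$, and numbers $x,x'$ with $D_{k'}+D_\sigma<x<x'<D_k+D_\sigma$. Since $T\log T=o(m)$, Lemma~\ref{lem:lower} gives the first condition in \eqref{eq:rule} with this $x$. On $\{H\le k\}$, the matrix $\Delta$ is $k$-reducible with $R$ empty. Each possible value $k''\le k$ of $H^*$ has $D_{k''}\ge D_k$. By Lemmas~\ref{lem:compact} and \ref{lem:sanov}, a posteriori it implies an event of $\Pi$-probability at most $e^{-x'm}$. Rule \eqref{eq:rule} excludes these events.

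The last assertion follows from (b) when $c_*<c<\infty$. When $c_*<c=\infty$, we have $D_r>D_\infty$, and it follows from (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
By Lemma~\ref{lem:reduce}, $\Delta$ is $r$-reducible a posteriori, so $H^*\le r$. Apply Lemma~\ref{lem:pattern}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
We use the directional derivative familiar from mixture likelihoods \citep{lindsay1983}. Let $\mu$ attain $D_k$. Adding a column $a$ with inclusion probability $t$ gives $(1-t)\mu+t\mu'$, where $\mu'=\mu*N_r(0,\kappa aa^\top)$. Let $h$ be the density, with respect to $\mu$, of the absolutely continuous part of $\mu'$. The new column lowers the divergence by $\int\log(1-t+th)\,dP_\theta$. As $t\downarrow0$, the function $t^{-1}\log(1-t+th)$ increases to $h-1$, and it is bounded below for $t\le1/2$. By monotone convergence,
\begin{equation}
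\label{eq:gradient}
\int h\,dP_\theta>1\quad\Longrightarrow\quad D_{k+1}<D_k .
\end{equation}

(i) Take $a$ on axis $j$ with $\kappa|a|^2=1$. On that axis, away from the origin, $\mu$ has a density $\sum_lc_l\phi_{w_l}$, a finite non-empty sum with positive weights. There, $\mu'$ has density at least $\sum_lc_l\phi_{w_l+1}$. Comparing the terms with the largest $w_l$ shows that $h\ge t_1\exp(t_2\theta_j^2)$ on the axis, for some $t_1,t_2>0$. The integral in \eqref{eq:gradient} is infinite.

(ii) For $k=r$, only monomial $A$ give a finite divergence, and then $\mu_{A,\tau}$ is a product measure. Optimizing each coordinate shows that the minimizer has marginals $(1-p_j)\delta_0+p_jN(0,v_j)$. Taking $a$ on axis $j$ with $\kappa|a|^2=w$ gives
\[
\int h\,dP_\theta=\int g_j(x)\,\frac{(1-p_j)\phi_w(x)+p_j\phi_{v_j+w}(x)}{\phi_{v_j}(x)}\,dx .
\]
As $w\to0$, the lower limit is at least $(1-p_j)g_j(0)/\phi_{v_j}(0)+p_j>1$.

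(iii) Let $\mu$ be the same product measure, and take $a$ with both coordinates non-zero. The part of $\mu'$ that has a density on the plane has mass $1-(1-p_1)(1-p_2)$. Off the axes, $dP_\theta/d\mu$ equals the constant $p_{12}/(p_1p_2)$. Hence $\int h\,dP_\theta\ge p_{12}(p_1+p_2-p_1p_2)/(p_1p_2)>1$.
\end{proof}

\subsection{Regularity of the two process priors}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Consider the generalized lower triangular process. Given the pivots, the columns are independent. A given column with pivot $\ell$ and $s$ ones has probability $\E\{\tau^{s-1}(1-\tau)^{n-s+1}\}$, where $n=m-\ell$ and $\tau\sim\mbox{Beta}(\alpha\beta,\beta)$. This is at most $\binom n{s-1}^{-1}\le m\binom{n+1}{s}^{-1}$, which proves (P1).

Rounding $\alpha\beta$ and $\beta$ up to integers in the beta integral shows that the same probability is at least $m^{-C}\binom n{s-1}^{-1}\ge m^{-C}\binom ms^{-1}$. A given set of $k$ pivots has probability
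\[
\prod_{i=0}^{k-1}\frac{a_\nu+i}{a_\nu+b_\nu+m-k+i}\ \prod_{i=0}^{m-k-1}\frac{b_\nu+i}{a_\nu+b_\nu+i}\ \ge\ m^{-C}(b_\nu+m)^{-k}=e^{-o(m)},
\]
for fixed $b_\nu$, and also for $b_\nu\ge1$ with $\log b_\nu=o(m)$. This proves (P2).

For (P3), condition on the pivots and fix $h$ columns, which can be done in at most $2^m$ ways. Their pivots are distinct, so at least $h/2$ of them have at least $h/4-1$ rows that lie below the pivot and outside $R$. The probability of at most one success in $n$ beta--Bernoulli trials is $O(n^{-\alpha\beta})$. The probability in (P3) is therefore at most $2^m(Ch^{-\alpha\beta})^{h/2}$. This is at most $e^{-xm}$ once $h$ exceeds a large multiple of $m/\log m$.

Under the Indian buffet process with mass parameter $\lambda$, the columns form a Poisson process on the non-zero vectors $z\in\{0,1\}^m$, with intensity $\lambda/\{s(z)\binom m{s(z)}\}$ and total mass $\lambda\sum_{i\le m}1/i$ \citep{griffiths2011}. The expected number of $k$-tuples of different columns equal to $(z_1,\dots,z_k)$ is the product of their intensities, which gives (P1). For distinct $z_j$, the probability that they are the only columns is that product multiplied by $\exp(-\lambda\sum_{i\le m}1/i)$, which gives (P2). Finally, $\Pi(H\ge h)\le\{e\lambda(1+\log m)/h\}^h$ gives (P3).
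\end{proof}

\end{document}
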